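\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\davg}{d_{\mathsf{avg}}}
\newcommand{\ox}{\overline{x}}
\newcommand{\Attempt}{\textnormal{\textbf{Attempt}}}
\newcommand{\Preprocessing}{\textnormal{\textbf{Preprocessing}}}
\newcommand{\alg}[1]{\begin{center}\fbox{\begin{minipage}{0.9\textwidth}#1\end{minipage}}\end{center}}

\title{Sampling Multiple Edges with a Two-Step Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Eden, Mossel and Rubinfeld (RANDOM 2021) on sampling many edges of a graph, each pointwise $\eps$-close to uniform, in the adjacency list query model. The theorem trades the cost of a preprocessing phase against the cost of each sample.

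The known proof balances two samplers, one for low-degree and one for high-degree vertices. It relies on the Goldreich--Ron estimator of the average degree and on an inequality of Feige. Our proof needs none of these. It has a single sampler, which takes two steps of a random walk with uniform jumps, and one Chernoff bound shows that this sampler is accurate on all edges. The preprocessing doubles the number of starting points until the sampler is observed to be fast enough. We recover the full theorem and save a logarithmic factor in the preprocessing cost.
\end{abstract}

\section{Introduction}

Many sublinear-time graph algorithms, such as those for counting and sampling subgraphs~\cite{AKK19,FGP20}, consume random edges. The adjacency list query model offers only random vertices, degrees and neighbors, so in this model random edges have to be generated. Since the subgraphs of interest may sit on a tiny fraction of the edges, one asks for a distribution that is \emph{pointwise} $\eps$-close to uniform: every edge must get its share of the probability up to a factor of $1\pm\eps$.

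Eden and Rosenbaum~\cite{ER18} showed that in a graph with $n$ vertices and $m$ edges, one such sample costs $O^*(n/\sqrt m)$ queries.\footnote{The notation $O^*(\cdot)$ hides factors polynomial in $\log n$ and $1/\eps$. Informal statements are for constant failure probability.} Eden, Mossel and Rubinfeld~\cite{EMR21} then showed that work can be shared between samples, so that $q\le n^2/m$ of them cost only $O^*(\sqrt q\cdot n/\sqrt m)$. T\v{e}tek and Thorup~\cite{TT22} proved that this dependence on $n$, $m$ and $q$ is optimal. The purpose of this paper is a simpler proof of the upper bound.

\subsection{Results}

We prove the following trade-off, which is the main theorem of~\cite{EMR21}.

\begin{thm}[Informal]\label{thm:informal}
There is an algorithm in the adjacency list query model that is given $n$, $\eps$ and a parameter $1\le x\le n/\sqrt m$, and preprocesses the graph at expected cost $O^*(n^2/(mx))$. With high probability, it can afterwards produce any number of independent edges, each pointwise $\eps$-close to uniform, at expected cost $O(x/\eps)$ per edge.
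\end{thm}

The formal version is Theorem~\ref{thm:main}. Like the formal version in~\cite{EMR21}, it places no upper limit on $x$, allows any failure probability $\delta$, assumes no knowledge of $m$, and bounds time as well as queries. The factor $\log^2(n\log(1/\delta)/\delta)/\eps$ in the preprocessing cost stated there becomes $\log(n/\delta)/\eps$. The bound for $q$ samples is Corollary~\ref{cor:q}.

\subsection{Technical Overview}

Draw a multiset $S$ of $s$ uniform vertices and follow a uniform edge out of $S$. We arrive at $v$ with probability proportional to the number of its neighbors in $S$. If $s\approx n\log n/(\eps^2\tau)$, this number is close to $s\,d(v)/n$ for every $v$ of degree $d(v)\ge\tau$. Vertices of smaller degree may be missed altogether.

Our first observation is that one can make every degree at least $\tau$. Add a virtual link of weight $\tau/n$ from every vertex to every vertex, so that $v$ has weighted degree $d(v)+\tau$. Following a virtual link is just a uniform vertex query. Now one step out of $S$ reaches \emph{every} $v$ with probability nearly proportional to $d(v)+\tau$. A second step takes any given real edge at $v$ with probability $1/(d(v)+\tau)$. The two factors cancel, so all real edges are nearly equally likely. If the second step is virtual, we try again.

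Our second observation is that this sampler is accurate for every $\tau$, provided that $s$ is chosen to match. The number of edges affects only how often the second step is real, and we can see how often that happens by running the sampler. So we halve $\tau$ and double $s$ until it happens often enough. No estimate of $m$ is needed.

\subsection{Comparison to Previous Work}

The random multiset $S$, and the concentration of the number of neighbors in $S$, are taken from~\cite{EMR21}, which builds on Eden, Ron and Seshadhri~\cite{ERS20}. We know of no other proof of the full trade-off in this model. The later work of Eden, Levi, Ron and Rubinfeld~\cite{ELRR25} reuses the same preprocessing, again with a degree threshold and a separate estimate of $m$. Three parts of the proof in~\cite{EMR21} disappear here.
\begin{itemize}
\item \emph{The light and heavy cases.} There are no longer two samplers, or a correction factor that equalizes their output probabilities.
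\item \emph{The control of the total degree of $S$.} In~\cite{EMR21}, several candidate sets are screened, and Feige's inequality~\cite{Feige06} is used to show that one of them passes. Our concentration bound covers all vertices, so summing it gives the bound we need on the total weight of $S$.
\item \emph{The estimation of the average degree.} In~\cite{EMR21} this is a call to the algorithm of Goldreich and Ron~\cite{GR08}. Simpler estimators are known~\cite{ERS19,ES26}, but they need an edge orientation and a variance bound on top of a geometric search. We keep only a search.
\end{itemize}

The tools that replace these parts have appeared in other settings. The walk with uniform jumps is that of Avrachenkov, Ribeiro and Towsley~\cite{ART10}, who used it to speed up mixing. Dasgupta, Kumar and Sarl\'os~\cite{DKS14} estimate the average degree from vertices drawn in proportion to their degree plus a constant, and find the constant by doubling. Geometric search is standard in this area. A stopping rule of the same shape as ours, which doubles a random set until a batch of trials has enough hits, is used by Fan and Shin~\cite{FS26} to count edges given random edge queries. What we add is that two steps of this walk from $S$, tuned by their own success rate, prove the whole theorem.

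\subsection{Further Related Work}

\paragraph{Sampling one edge.}
The dependence on $\eps$ in~\cite{ER18} was made logarithmic in~\cite{TT22}. Eden, Narayanan and T\v{e}tek~\cite{ENT23} sample an exactly uniform edge in expected time $O(n/\sqrt m)$, given a constant-factor estimate of $m$. These algorithms also distinguish light from heavy vertices.

\paragraph{Other query models.}
With hash-ordered neighbor queries, $q$ exactly uniform edges can be obtained with high probability in time $\widetilde O(\sqrt q\cdot n/\sqrt m+q)$~\cite{TT22}. Adar and Levi~\cite{AL26} study edge sampling with independent-set queries.

\section{Preliminaries}

The input is a simple undirected graph $G=(V,E)$ with at least one edge. The algorithm knows $n=|V|$. In the \emph{adjacency list query model} it may ask for a uniformly random vertex, for the degree $d(v)$ of a vertex $v$, and for the $i$th neighbor of $v$. Queries, arithmetic operations and random choices take unit time. The word \emph{cost} refers to both the running time and the number of queries.

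As in~\cite{EMR21}, edges are oriented: $\{u,v\}$ gives the two edges $(u,v)$ and $(v,u)$. Their number is $m=\sum_v d(v)$, so $2\le m<n^2$, and the average degree is $\davg=m/n$. For a multiset $S$ of vertices, $d_S(v)$ is the number of elements of $S$ adjacent to $v$. Counts and sums over $S$ are taken with multiplicity.

\begin{definition}[\cite{ER18}]
A distribution on the edges is \emph{pointwise $\eps$-close to uniform} if it gives each edge a probability in $[(1-\eps)/m,\,(1+\eps)/m]$.
\end{definition}

We use two textbook tools, both also used in~\cite{EMR21}. The second matters only for the running time.

\begin{thm}[Chernoff bound; see {\cite[Theorem 1.1]{DP09}}]\label{thm:chernoff}
Let $X$ be a sum of independent random variables with values in $[0,1]$, and let $\mu$ be its mean. For $0<\eta<1$, we have $\Pr[|X-\mu|>\eta\mu]\le 2\exp(-\eta^2\mu/3)$.
\end{thm}

\begin{thm}[Alias table~\cite{Walker77,Vose91}]\label{thm:alias}
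Given $s$ positive weights, one can build in time $O(s)$ a table from which an index can be drawn in time $O(1)$, with probability proportional to its weight.
\end{thm}

\section{Multiple Edge Sampling}

We first analyze a single attempt to sample an edge. Both the preprocessing and the sampling procedure are built from such attempts. Throughout, $\eps,\delta\in(0,1)$.

\subsection{A single attempt}

For a real number $\tau>0$, let $w(v)=d(v)+\tau$. A \emph{step} from $v$ does the following. With probability $d(v)/w(v)$ it \emph{traverses} the edge to a uniform neighbor of $v$. Otherwise it \emph{jumps} to a uniform vertex of $V$.

\alg{
\Attempt$(S,\tau)$
\begin{enumerate}
\item Draw an element $u$ of $S$ with probability proportional to $w(u)$.
\item Walk two steps, starting at $u$.
\item If the second step traversed an edge, \textbf{return} that edge. If it was a jump, \textbf{fail}.
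\end{enumerate}
}

Given an alias table for $S$, an attempt costs $O(1)$. Let $p(S,\tau)$ be the probability that it returns an edge.

\begin{definition}\label{def:good}
Let $S$ be a multiset of $s\geq1$ vertices, and put $X_v=d_S(v)+s\tau/n$. The pair $(S,\tau)$ is \emph{good} if
\[
X_v\in\Big(1\pm\frac\eps3\Big)\cdot\frac sn\cdot w(v)\qquad\text{for every }v\in V.
\]
\end{definition}

\begin{lemma}\label{lem:good}
If $S$ consists of $s$ independent uniform vertices, then $(S,\tau)$ is good except with probability at most $2n\exp\big(-\frac{\eps^2}{27}\cdot\frac{s\tau}{n}\big)$.
\end{lemma}

\begin{proof}
The variable $X_v$ is a sum of $s$ independent indicators and the constant $s\tau/n$, which we split into constants in $[0,1]$. Its mean is $s\,w(v)/n\ge s\tau/n$. Apply Theorem~\ref{thm:chernoff} with $\eta=\eps/3$, and take a union bound over $v$.
\end{proof}

\begin{lemma}\label{lem:attempt}
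Let $(S,\tau)$ be good. Conditioned on not failing, \Attempt$(S,\tau)$ returns an edge that is pointwise $\eps$-close to uniform. Moreover, $p(S,\tau)\ge \frac{m}{2(m+n\tau)}$.
\end{lemma}

\begin{proof}
Let $W=\sum_{u\in S}w(u)$. The first step ends at $v$ with probability
\[
\sum_{u\in S}\frac{w(u)}{W}\cdot\frac{\mathbf 1[u\text{ is adjacent to }v]+\tau/n}{w(u)}=\frac{X_v}{W}.
\]
Hence an edge $(v,v')$ is returned with probability
\begin{equation}\label{eq:edge}
\frac{X_v}{W}\cdot\frac1{w(v)}\in\Big(1\pm\frac\eps3\Big)\cdot\frac{s}{nW}.
\end{equation}
Any two of these probabilities have ratio at most $\frac{1+\eps/3}{1-\eps/3}\le1+\eps$. After conditioning they average $1/m$, so each lies between $\frac{1}{(1+\eps)m}\ge\frac{1-\eps}m$ and $\frac{1+\eps}m$.

The probabilities $X_v/W$ sum to $1$, so $W=\sum_vX_v\le(1+\frac\eps3)\frac sn(m+n\tau)$. Summing~\eqref{eq:edge} over the $m$ edges gives $p(S,\tau)\ge\frac{1}{1+\eps}\cdot\frac m{m+n\tau}$.
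\end{proof}

\subsection{Preprocessing}

The preprocessing looks for a good pair on which attempts succeed often enough. How often is enough is specified by a nondecreasing function $f$ on $[1,\infty)$, computable in constant time, with $1\le f(y)\le y$. For the main theorem, $f(y)=\min\{x,y\}$.

\alg{
\Preprocessing$(n,\eps,\delta,f)$

\smallskip
Let $L=\lceil\ln(6n^2/\delta)\rceil$ and $B=\lceil27L/\eps\rceil$. For $y=1,2,4,\dots$, run the following round with fresh randomness.
\begin{enumerate}
\item Let $\tau=n/(\eps y)$, and draw a multiset $S$ of $s=By$ independent uniform vertices. Query their degrees and build an alias table for their weights.
\item Run \Attempt$(S,\tau)$ independently $r=\lceil Bf(y)\rceil$ times.
\item If at least $L$ attempts returned an edge, \textbf{return} $(S,\tau)$ and its table.
\end{enumerate}
}

\begin{lemma}\label{lem:pre}
Let $y^*\ge1$ satisfy $y^*f(y^*)=n^2/m$, and put $\ox=f(y^*)$. The expected cost of \Preprocessing\ is $O(y^*\log(n/\delta)/\eps)$. With probability at least $1-\delta$ it \emph{succeeds}, meaning that it returns a good pair with $p(S,\tau)\ge\eps/(250\,\ox)$.
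\end{lemma}

\begin{proof}
In every round $s\tau/n=B/\eps\ge27L/\eps^2$. By Lemma~\ref{lem:good}, the pair drawn in a round is good except with probability at most $2ne^{-L}\le1/6$. Call a round \emph{early} if $y<y^*$ and \emph{late} otherwise, and write $p=p(S,\tau)$.

\medskip\noindent\emph{Cost.}
In a late round $n\tau/m=y^*\ox/(\eps y)\le\ox/\eps$. So if its pair is good, Lemma~\ref{lem:attempt} gives
\begin{equation}\label{eq:late}
p\ge\frac1{2(1+\ox/\eps)}\ge\frac{\eps}{4\ox}.
\end{equation}
Collecting $L$ edges then takes $L/p\le4L\ox/\eps$ attempts in expectation, while the round makes $r\ge27L\ox/\eps$ attempts. By Markov's inequality, a late round therefore fails to return with probability at most $1/6+4/27<1/3$.

Round $y$ costs $O(By)$, since $r\le s$. Let $y_0<2y^*$ be the first late value of $y$. The early values sum to less than $y_0$, and round $2^jy_0$ is reached with probability at most $3^{-j}$. The expected cost is thus $O(B)\cdot\big(y_0+\sum_{j\ge0}(2/3)^jy_0\big)=O(By^*)$, as claimed.

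\medskip\noindent\emph{Success.}
By~\eqref{eq:late}, a good pair with $p<\eps/(250\,\ox)$ can occur only in an early round. There $r\le B\ox+1\le29L\ox/\eps$. By a union bound over the sets of $L$ attempts, such a pair is returned with probability at most
\[
\binom rLp^L\le\Big(\frac{erp}{L}\Big)^L\le\Big(\frac{29e}{250}\Big)^L\le e^{-L}.
\]
So each round, given that it is reached, ends the procedure unsuccessfully with probability at most $2ne^{-L}+e^{-L}\le\delta/(2n)$. As $y_0<2n^2/m\le n^2$, the expected number of rounds reached is at most $\log_2y_0+\sum_{j\ge0}3^{-j}\le2\log_2n+3/2\le2n$. Summing over the rounds, the failure probability is at most $\delta$.
\end{proof}

\subsection{Sampling an edge}

The sampling procedure uses the pair returned by \Preprocessing.

\alg{
\textbf{Sample-Edge}$(S,\tau)$

\smallskip
Repeat \Attempt$(S,\tau)$ until it returns an edge, and \textbf{return} that edge.
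}

The formal version of Theorem~\ref{thm:informal} now follows.

\begin{thm}\label{thm:main}
There is an algorithm that, given query access to $G$, the number of vertices $n$, parameters $\eps,\delta\in(0,1)$ and $x\ge1$, behaves as follows. Its preprocessing procedure has expected query complexity and running time
\[
O\left(\max\left\{\frac{n}{\davg\cdot x},\sqrt{\frac n{\davg}}\right\}\cdot\frac{\log(n/\delta)}{\eps}\right),
\]
and succeeds with probability at least $1-\delta$. Given any successful outcome of the preprocessing, the calls to its sampling procedure return independent edges, each pointwise $\eps$-close to uniform. Each call then has expected query complexity and running time $O(\ox/\eps)$, where $\ox=\min\{x,\sqrt{n/\davg}\}$.\footnote{In~\cite{EMR21}, the square roots contain an estimate of $\davg$ that is within a factor of $2$ of the true value. This affects only the constants.}
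\end{thm}

\begin{proof}
Write $N=n/\davg=n^2/m>1$, and run \Preprocessing\ with $f(y)=\min\{x,y\}$. The value $y^*=\max\{N/x,\sqrt N\}$ satisfies $f(y^*)=\ox$ and $y^*\ox=N$, so Lemma~\ref{lem:pre} gives the claims about the preprocessing.

Fix a successful outcome $(S,\tau)$. Calls to \textbf{Sample-Edge} use fresh randomness and leave $(S,\tau)$ unchanged, so they are independent. Each returns an edge distributed as the output of an attempt conditioned on not failing, which is pointwise $\eps$-close to uniform by Lemma~\ref{lem:attempt}. The expected number of attempts in a call is $1/p(S,\tau)\le250\,\ox/\eps$.
\end{proof}

When the number $q$ of samples is known in advance, the best choice of $x$ depends on $m$. A different $f$ makes this choice automatically.

\begin{cor}\label{cor:q}
Given $q\ge1$ in place of $x$, the same guarantees on the success probability and on the samples hold with expected preprocessing cost $O\big(\sqrt q\cdot\frac n{\sqrt m}\cdot\frac{\log(n/\delta)}\eps\big)$. After a successful preprocessing, $q$ samples have expected total cost $O\big((\sqrt q\cdot\frac n{\sqrt m}+q)/\eps\big)$.
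\end{cor}

\begin{proof}
Repeat the last proof with $f(y)=\max\{1,y/q\}$. Now $y^*=\min\{N,\sqrt{qN}\}$ and $f(y^*)=\max\{1,\sqrt{N/q}\}$, and their product is again $N$.
\end{proof}

\end{document}
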